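# The Fefferman–Stein characterizations of Hardy spaces for operators with rough coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L=-\operatorname{div}A\nabla$ on $\mathbb R^n$, with $A$ real, elliptic and merely measurable. We prove that $f\in H^1$ if and only if $f$ and $\nabla L^{-1/2}f$ are integrable. This gives an F. and M. Riesz theorem and a Fefferman–Stein decomposition of BMO. The characterization extends to strong and weak $H^p$ for $p$ near $1$, and to the $H^1$ space of $L+V$ for every locally integrable $V\ge0$. We also prove the maximal function characterization of the strong and weak Hardy spaces of operators with a bounded $H^\infty$ calculus and Davies–Gaffney estimates.

## 1. Introduction

Hardy spaces associated with operators, including the weak spaces of Cao, Chang, Wu and Yang [CCWY], are usually defined by square functions and studied through molecules. The classical characterizations by Riesz transforms and by maximal functions [SW, FS] have been available only under additional structure. This paper removes much of that restriction.

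### Riesz transforms

Let $n\ge1$, and let $A$ be a real measurable matrix, not necessarily symmetric, with $A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$ and $|A\xi|\le\Lambda|\xi|$. Put
$$L=-\operatorname{div}A\nabla,\qquad P_t=e^{-t\sqrt L},\qquad Rf=\nabla L^{-1/2}f=\int_0^\infty\nabla P_tf\,dt .$$
The integral converges in distributions if $f\in L^2$ or $f$ is a finite measure.

Integrability of singular integrals is known to characterize $H^1$ for convolution operators [FS, U], on homogeneous groups [CG], and on sufficiently flat surfaces [MMM]. For measurable coefficients, $R$ maps $H^1_L$ to $L^1$ [HM], and there are characterizations by the condition $Rf\in H^p$ [HMM, AE]. That condition already presupposes Hardy space cancellation. To my knowledge, the implication from plain integrability was not known for measurable coefficients in dimension $n\ge2$.

**Theorem 1.** *There is $p_0=p_0(n,\Lambda)<1$ such that the following hold, with constants depending only on $n$ and $\Lambda$.*

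*(a) For $p_0\le p\le1$ and every $f\in L^2$,*
$$\|f\|_{H^p}\approx\|f\|_p+\|Rf\|_p,\qquad \|f\|_{WH^p}\approx\|f\|_{p,\infty}+\|Rf\|_{p,\infty}.$$

*(b) Let $f$ be a finite measure. Then $Rf$ is a finite measure if and only if $f\in H^1$, and $\|f\|_{H^1}\approx\|f\|_{TV}+\|Rf\|_{TV}$. In particular, such a measure is absolutely continuous.*

*(c) Every $\varphi\in BMO$ has the form $g_0+R^*g$, with $\|g_0\|_\infty+\|g\|_\infty\lesssim\|\varphi\|_{BMO}$.*

For $0\le V\in L^1_{loc}$, define $L+V$ by forms and put
$$P^V_t=e^{-t\sqrt{L+V}},\qquad R_Vf=\int_0^\infty\nabla P^V_tf\,dt,\qquad N_Vf(x)=\sup_{|x-y|<t}|P^V_tf(y)| .$$
Let $H^1_{L+V}=\{f\in L^1:N_Vf\in L^1\}$. For $V=0$ this is $H^1$ [AR]. For $A=I$ it agrees with the atomic, square function and heat maximal definitions [HLMMY].

**Theorem 2.** *A function $f\in L^1$ belongs to $H^1_{L+V}$ if and only if $R_Vf\in L^1$. Moreover $\|N_Vf\|_1\approx\|f\|_1+\|R_Vf\|_1$, with constants independent of $V$.*

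For $A=I$, this was known for $n=1$ and for special potentials: reverse Hölder potentials [DZ1], potentials adapted to a covering by cubes [DP], and Green-bounded potentials [DZ2]. The recent work [He] still assumes such conditions.

### Maximal functions

In Theorem 3 and Section 7 only, $L$ is any operator in the class of [CCWY]. Thus $L$ is injective and sectorial of angle less than $\pi/2$ on $L^2(\mathbb R^n)$, it has a bounded $H^\infty$ calculus, and for some even $m\ge2$,
$$\|1_Ee^{-t^mL}1_{E'}\|_{2\to2}\le C\exp\big(-c(\operatorname{dist}(E,E')/t)^{m/(m-1)}\big).$$
Writing $\operatorname{av}$ for an average, put
$$Sf(x)^2=\iint_{|x-y|<t}|t^mLe^{-t^mL}f(y)|^2\frac{dy\,dt}{t^{n+1}},\qquad Nf(x)^2=\sup_{t>0}\operatorname{av}_{B(x,t)}|e^{-t^mL}f|^2 .$$
The quasi-norms $\|Sf\|_p$ and $\|Sf\|_{p,\infty}$ define $H^p_L$ and $WH^p_L$.

**Theorem 3.** *For $0<p<2$ and $f\in L^2$, we have $\|Sf\|_p\approx\|Nf\|_p$ and $\|Sf\|_{p,\infty}\approx\|Nf\|_{p,\infty}$. The same holds for the non-tangential version of $N$.*

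Maximal characterizations were known for divergence form operators [HM, CMY], for self-adjoint operators with Gaussian bounds [SY], and for non-self-adjoint operators with Gaussian gradient bounds [DLSY]. The general case is stated as open in [YZZ, §5.1].

### Method

The classical proof of Theorem 1 uses the subharmonicity of $|\nabla u|^q$ for some $q<1$, which is unavailable for rough coefficients. We first show that every $A$ is homogenized at most scales, with a Carleson bound for the errors. We use the correctors and the div-curl argument familiar from homogenization theory. The Stein–Weiss matrix inequality then holds up to these errors, and convexity handles the fact that their Carleson norm is large. The resulting inequality, Proposition 4.2, replaces subharmonicity.

## 2. Preliminaries

Through Section 6, implicit constants depend only on $n$ and $\Lambda$. We may assume that all functions are real. Let $M$ be the Hardy–Littlewood maximal operator, and let $M_rg=(M|g|^r)^{1/r}$.

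We use the Kato estimate $\|\sqrt Lw\|_2\approx\|\nabla w\|_2$ [AHLMT]. We also use the standard heat kernel estimates: two-sided Gaussian bounds, Gaussian bounds for time derivatives and Hölder increments, and $e^{-tL}1=1$. All of these hold for $L^*$ as well. By subordination, the kernel of $P_t$ satisfies, for some $\beta\in(0,1)$,
$$p_t(x,y)\approx\frac{t}{(t+|x-y|)^{n+1}},\qquad |t\partial_tp_t|\lesssim p_t,\qquad |p_t(x,y)-p_t(x',y')|\lesssim(h/t)^\beta p_t(x,y),\tag{2.1}$$
where $h=|x-x'|+|y-y'|\le t$. Thus, for $\phi\in C_c^\infty$,
$$\sup_y\Big|\int p_t(x,y)\nabla\phi(x)\,dx\Big|\le C_\phi(1+t)^{-n-\beta}.\tag{2.2}$$
This justifies the definition of $R$ on measures.

If $a$ is an atom on the unit ball and $\rho\ge4$, the heat kernel bounds and Caccioppoli's inequality give
$$\|\nabla e^{-tL}a\|_{L^2(|x|>\rho)}\lesssim t^{-1/2-n/4-\beta/2}e^{-c\rho^2/t}.$$
Integrating against $dt/\sqrt t$ gives $\|Ra\|_{L^2(|x|>\rho)}\lesssim\rho^{-n/2-\beta}$. Fix $q\in(n/(n+\beta),1)$, so that $q>1/2$. It follows that $R:H^q\to L^q$ and $R:H^1\to L^1$ are bounded.

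Write $Z=(x,t)\in\mathbb R^{n+1}_+$, $\mathbf A=\operatorname{diag}(A,1)$ and $\mathcal L=\operatorname{div}\mathbf A\nabla=\partial_t^2-L$. A *solution* is a weak solution of $\mathcal Lv=0$ in $\mathbb R^{n+1}_+$. If $v$ is a solution, so is $\partial_tv$. We freely use the interior estimates of Caccioppoli, De Giorgi, Moser and Meyers, and Harnack's inequality. The Green function of $\mathcal L$ in the half-space is
$$\mathbb G((x,t),(y,s))=\frac12\int_{|t-s|}^{t+s}p_r(x,y)\,dr.\tag{2.3}$$
By (2.1), it is comparable to that of the Laplacian.

Let $D(Z,\rho)$ be the hyperbolic ball of radius $\rho$ about $Z$. It is also a Euclidean ball. Put
$$[v](Z)=t\,\big(\operatorname{av}_{D(Z,8)}|\nabla v|^2\big)^{1/2}.$$
Call a function $c\ge0$ *Carleson* if $\int_{B(x,r)\times(0,r)}c\,dZ/t\lesssim r^n$ for all $x$ and $r$. A function is Carleson if and only if its averages over hyperbolic balls of a fixed radius are.

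**Lemma 2.1.** *Suppose that $f\in L^2$, or that $f$ and $Rf$ are finite measures. Let $F=(f,Rf)$ and $H=P_t|F|$. There is a solution $u$ with $\partial_tu=P_tf$, $\nabla_xu=-RP_tf$ and $[u]\lesssim tH$.*

*Proof.* Write $Rf=\nabla w$ and put $u=\int_0^tP_sf\,ds-w$. The formulas for $\nabla u$ follow from the definition of $R$. They imply $\mathcal Lu=0$, because $\operatorname{div}AR=-\sqrt L$. For $B=B(x,Ct)$ and $s\le Ct$, Poincaré's inequality and (2.1) give
$$\operatorname{av}_B|u(\cdot,s)+\operatorname{av}_Bw|\lesssim t\operatorname{av}_B|Rf|+\int_0^s\operatorname{av}_BP_r|f|\,dr\lesssim tH(x,t).$$
Now apply the estimates of Moser and Caccioppoli. ∎

## 3. Homogenization at most scales

Let $Z_j=(x_j,t_j)$ be a maximal $1$-separated set for the hyperbolic metric, and write $D_j^\rho=D(Z_j,\rho)$.

**Proposition 3.1.** *There are constant, uniformly bounded and uniformly elliptic matrices $A_j$, and numbers $0\le\alpha_j\le1$, with the following properties.*

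1. *The function $\sum_j\alpha_j^21_{D^1_j}$ is Carleson.*
2. *If $Z_k\in D_j^4$, then $|A_j-A_k|\lesssim\alpha_j+\alpha_k$.*
3. *Put $\mathcal L_j=\partial_t^2+\operatorname{div}_xA_j\nabla_x$. For every solution $v$ there is $v_j$ with $\mathcal L_jv_j=0$ in $D^5_j$ and*
$$\operatorname{av}_{D_j^5}|v-v_j|\lesssim\alpha_jt_j\big(\operatorname{av}_{D^6_j}|\nabla v|^2\big)^{1/2}.$$
*If $v>0$, then $v_j\approx v$ on $D_j^2$.*

*Proof.* **Step 1: correctors.** Apply the semigroup to the coordinate functions:
$$\ell_t=e^{-t^2L}x,\qquad\chi_t=\ell_t-x,\qquad\dot\ell_t=\partial_t\ell_t=-2tL\ell_t .$$
Stars denote the same objects for $L^*$. The Gaussian bounds give $|\chi_t|\lesssim t$ and $|\dot\ell_t|\lesssim1$.

The function $|\dot\ell_t|^2$ is Carleson. Indeed, let $\zeta$ be a standard cutoff equal to $1$ on $B(x_0,2r)$, and let $g=(x-x_0)\zeta$. The quadratic estimate and the Kato estimate give
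$$\int_0^\infty\|tLe^{-t^2L}g\|_2^2\frac{dt}t\lesssim\|\sqrt Lg\|_2^2\lesssim r^n.$$
The remainder $(x-x_0)(1-\zeta)$ contributes $O(t/r)$ to $\dot\ell_t$ on $B(x_0,r)$.

Define
$$\gamma(x,t)^2=\int t^{-n}e^{-|x-y|/t}\big(|\dot\ell_{t/2}|^2+|\dot\ell^*_{t/2}|^2\big)(y)\,dy,\qquad \Gamma_r(x)=\int_0^r\gamma(x,t)^2\frac{dt}t.$$
Then $\gamma^2$ is Carleson, and $\gamma(x,t)\approx\gamma(x',t)$ for $|x-x'|\le t$. Since $\dot\ell_t=2e^{-3t^2L/4}\dot\ell_{t/2}$, the Gaussian bounds and Caccioppoli's inequality give
$$|\dot\ell_t|+|\dot\ell^*_t|+t^2|L^*\dot\ell^*_t|\lesssim\gamma,\qquad \operatorname{av}_{B(x,t)}|t\nabla\dot\ell_t^*|^2\lesssim\gamma^2,\qquad \operatorname{av}_{B(x,t)}\big(|\nabla\ell_t|^2+|\nabla\ell^*_t|^2\big)\lesssim1 .\tag{3.1}$$
We have $\Gamma_r^2=2\int_0^r\gamma^2\Gamma_t\,dt/t$, and $\Gamma_t$ has bounded averages on balls of radius $t$. Hence
$$\int_{B(x,r)}\Gamma_r^2\lesssim r^n.\tag{3.2}$$
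Hardy's inequality also gives $\int_0^r(|\chi_t|^2+|\chi_t^*|^2)\,dt/t^3\lesssim\Gamma_r$.

**Step 2: the flux.** Let $J_t^{ik}=Ae_k\cdot\nabla\ell_t^{*i}$. As $t\to0$, $\nabla\chi^*_t\to0$ weakly in $L^2_{loc}$, so $J_t\to A$ weakly. Substituting $e_k=\nabla\ell^k-\nabla\chi^k$ gives $\partial_tJ_t=\operatorname{div}\Theta_t+\omega_t$, where
$$\Theta^{ik}=\dot\ell^{*i}A\nabla\ell^k-\chi^kA^T\nabla\dot\ell^{*i},\qquad \omega^{ik}=\dot\ell^{*i}L\ell^k-\chi^kL^*\dot\ell^{*i}.$$
By Step 1, $|\Theta|^2$ is Carleson and $\int_0^r|\omega_t|\,dt\lesssim\Gamma_r$. Put $\Sigma_t=\int_0^t\Theta_s\,ds$. By Hardy's inequality, $|\Sigma_t/t|^2$ is Carleson.

Fix a ball $B$ of radius $r$. For $t<r$ let
$$W_t=1_B\Big(A+\int_0^t\omega_s\,ds\Big),\qquad \widetilde W_t=(1-t^2\Delta)^{-1}W_t.$$
Then $|\widetilde W_t|\lesssim M(1_B(1+\Gamma_r))$, and
$$\frac d{dt}\langle\widetilde W_t,W_t\rangle=2\langle\widetilde W_t,1_B\omega_t\rangle-2t\|\nabla\widetilde W_t\|_2^2.$$
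Integrating and using (3.2), we obtain
$$\int_0^r\|t\nabla\widetilde W_t\|_2^2\frac{dt}t\lesssim r^n,\qquad\text{and on }B\text{ we have}\quad J_t=\widetilde W_t+\operatorname{div}(\Sigma_t-t^2\nabla\widetilde W_t).\tag{3.3}$$

**Step 3: the matrices.** Translate and dilate so that $Z_j=(0,1)$. Let $Q=B(0,e^{10})$ and $I=[e^{-10},e^{10}]$. Define $\alpha_j$ provisionally by
$$\alpha_j^2=\min_{A'}\int_I\Big(\|J_t-A'\|^2_{H^{-1}(Q)}+\|\chi^*_t\|^2_{L^2(Q)}+\|\dot\ell^*_t\|^2_{L^2(Q)}\Big)dt,$$
where $A'$ ranges over constant matrices, and let $A_j$ be the minimizer.

By (3.1), $\|J_t-J_{t'}\|_{L^2(Q)}\lesssim\|\gamma\|_{L^2(Q\times I)}$ for $t,t'\in I$. If $Q\times I\subset B\times(0,r)$, then (3.3) and Poincaré's inequality therefore give
$$\alpha_j^2\lesssim\int_{Q\times I}\big(|t\nabla\widetilde W_t|^2+|\Sigma_t/t|^2+|\chi^*_t/t|^2+\gamma^2\big)\frac{dZ}t.$$
Undo the scaling and sum over a Carleson box, taking for $B$ a fixed dilate of its base. Bounded overlap proves (1). Property (2) follows by testing $J_t-A_j$ and $J_t-A_k$ against a common bump function. Testing $J_t-A_j$ alone gives $|A_j|\lesssim1$.

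Fix $\tau\in I$ at which the integrand defining $\alpha_j^2$ is at most its average. For $|\xi|=1$, put $l=\xi\cdot\ell^*_\tau$. Take a fixed $0\le\zeta\in C_c^\infty(Q)$ with integral $1$. Since $\operatorname{div}A^T\nabla\ell_\tau^*=\dot\ell^*_\tau/2\tau$, integration by parts gives
$$A_j\xi\cdot\xi=\int\zeta A^T\nabla l\cdot\nabla l+O(\alpha_j)\ge\Lambda^{-1}\Big|\int\zeta\nabla l\Big|^2-C\alpha_j\ge\Lambda^{-1}-C\alpha_j.$$
So $A_j$ is uniformly elliptic when $\alpha_j\le c_0$, for a small constant $c_0$. When $\alpha_j>c_0$, redefine $\alpha_j=1$, take $A_j$ to be the identity, and let $v_j=\operatorname{av}_{D^5_j}v$. This preserves (1) and (2), and (3) is then immediate.

**Step 4: comparison of solutions.** Suppose $\alpha_j\le c_0$. Fix $i$, and let $b=A^T\nabla\ell^{*i}_\tau$ be the $i$th row of $J_\tau$. For $\phi\in C_c^\infty(D_j^5)$, testing $\mathcal Lv=0$ with $\phi\chi_\tau^{*i}$ gives
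$$\int\phi\,e_i\cdot(A-A_j)\nabla_xv=\int\phi\,(b-A_j^Te_i)\cdot\nabla_xv+\int\chi_\tau^{*i}\,\nabla\phi\cdot\mathbf A\nabla v.\tag{3.4}$$

Let $g$ be $b-A_j^Te_i$ times a cutoff supported in $Q$ and equal to $1$ on $\frac12Q$. Then $\|g\|_{H^{-1}}+\|\operatorname{div}g\|_{H^{-1}}\lesssim\alpha_j$. With $h=(1-\Delta)^{-1}g$ we have
$$g_k=(h_k-\partial_k\operatorname{div}h)+\sum_l\partial_l\sigma_{kl},\qquad\sigma_{kl}=\partial_kh_l-\partial_lh_k.$$
Both the term in parentheses and $\sigma$ have $L^2$ norm $O(\alpha_j)$. By antisymmetry,
$$\sum_{k,l}\int\phi\,\partial_l\sigma_{kl}\,\partial_kv=-\sum_{k,l}\int\sigma_{kl}\,\partial_l\phi\,\partial_kv.$$
Meyers' estimate and Hölder's inequality now bound (3.4) by $C\alpha_j\|\nabla v\|_{L^2(D^6_j)}\|\nabla\phi\|_{p_1}$, for some $p_1=p_1(n,\Lambda)<\infty$.

Replace $\phi$ by $\partial_i\phi$, sum over $i$, and use the Calderón–Zygmund inequality:
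$$\Big|\int v\,\mathcal L_j\phi\Big|\lesssim\alpha_j\|\nabla v\|_{L^2(D^6_j)}\|\mathcal L_j\phi\|_{p_1}.$$
By Hahn–Banach, there is $z$ with $\mathcal L_jz=\mathcal L_jv$ in $D_j^5$ and $\|z\|_{p_1'}\lesssim\alpha_j\|\nabla v\|_{L^2(D_j^6)}$. Take $v_j=v-z$.

Finally, let $v>0$. The mean value property of $v_j$ on ellipsoids, with the inequalities of Harnack and Caccioppoli, gives $v_j\approx v$ on $D_j^2$ once $c_0$ is small enough. ∎

## 4. A substitute for subharmonicity

**Proposition 4.1.** *There is $\kappa=\kappa(n,\Lambda)$ with the following property. Let $u$ and $H>0$ be solutions with $[u]\lesssim tH$, and let $U=\partial_tu$. Then $(|U|/H)^\kappa\,t^2|\nabla\log H|^2$ is Carleson.*

*Proof.* Interior estimates give $|U|+[U]+[H]\lesssim H$. Put
$$s=\frac{[U]+[H]}H,\qquad\alpha(Z)=\max\{\alpha_j:Z_j\in D(Z,20)\}.$$
Both functions are bounded, and $\alpha^2$ is Carleson.

**Step 1: smoothing.** Let $(\theta_j)$ be a standard smooth partition of unity subordinate to $(D_j^2)$. For $v=u,U,H$ put
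$$\bar v=\sum\theta_jv_j,\qquad \bar A=\sum\theta_j\tfrac12(A_j+A_j^T),\qquad\bar{\mathcal L}=\partial_t^2+\operatorname{div}_x\bar A\nabla_x .$$
Near a point of $D_j^2\cap D_k^2$, we have $\mathcal L_j(v_k-v_j)=(\mathcal L_j-\mathcal L_k)v_k$. Proposition 3.1 and constant coefficient regularity therefore give, on $D_j^2$ and for $0\le i\le2$,
$$t^i|\nabla^i(\bar v-v_j)|\lesssim\alpha[v],\qquad t^{i+1}|\nabla^{i+1}v_j|\lesssim[v],\qquad|\bar A-\tfrac12(A_j+A_j^T)|+t|\nabla\bar A|\lesssim\alpha.$$
In particular, $|\bar{\mathcal L}\bar v|\lesssim\alpha[v]/t^2$. The function $U_j-\partial_tu_j=(U_j-U)+\partial_t(u-u_j)$ is annihilated by $\mathcal L_j$, so its gradient is $O(\alpha H/t)$ on $D^2_j$. Also $\bar H\approx H$.

Define
$$\bar F=(\nabla_x\bar u,\bar U),\qquad Y=\bar F/\bar H,\qquad y=|Y|.$$
Then $y+t|\nabla Y|\lesssim1$. For $i\le n$ we have $\bar{\mathcal L}\partial_i\bar u=\partial_i\bar{\mathcal L}\bar u-\operatorname{div}_x((\partial_i\bar A)\nabla_x\bar u)$. Hence
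$$\bar{\mathcal L}\bar F=\operatorname{div}_xE_1+E_0,\qquad|E_1|\lesssim\frac{\alpha H}t,\qquad|E_0|+|\bar{\mathcal L}\bar H|\lesssim\frac{\alpha sH}{t^2}.\tag{4.1}$$

**Step 2: the Stein–Weiss inequality.** The matrix $\nabla^2u_j$ is symmetric and has zero trace against a uniformly elliptic matrix. Its two largest singular values are therefore comparable. So its norm is comparable to its distance from the matrices of rank at most one. On $D_j^2$,
$$\nabla^2u_j+O(\alpha H/t)=\nabla\bar F=\bar H\nabla Y+Y\otimes\nabla\bar H,$$
and the last term has rank at most one. It follows that
$$\frac{|\nabla\bar F|}{\bar H}+y|\nabla\log\bar H|\le C_1\Big(|\nabla Y|+\frac\alpha t\Big).\tag{4.2}$$

**Step 3: convexity.** In this step and in (4.2), measure gradients with the inner product $\operatorname{diag}(\bar A,1)$. Fix an even integer $K\ge\max(4C_1^2+2,\,n+3)$. Then
$$\bar{\mathcal L}y^K=Ky^{K-2}\Big(|\nabla Y|^2+(K-2)|\nabla y|^2-2y\langle\nabla y,\nabla\log\bar H\rangle+\frac{Y\cdot(\bar{\mathcal L}\bar F-Y\bar{\mathcal L}\bar H)}{\bar H}\Big).$$
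By (4.2), the first three terms in parentheses add up to at least $\frac12|\nabla Y|^2-\frac12\alpha^2/t^2$.

Insert (4.1) in the last term and move the divergence outside. By (4.2) again,
$$|\nabla(y^{K-2}Y/\bar H)|\lesssim y^{K-2}(|\nabla Y|+\alpha/t)/H.$$
With $e=y^{K-2}t^2|\nabla Y|^2$, Young's inequality gives
$$c\,e\le t^2\big(\bar{\mathcal L}y^K+\operatorname{div}_xE_2\big)+C\big(\alpha^2+\alpha sy^{K-1}\big),\qquad|E_2|\lesssim1/t.\tag{4.3}$$

**Step 4: control of $s$.** Let $\kappa=K+n+1$, so that $\kappa\le2K-2$. For $D=D(Z,10)$, put $m(Z)=\sup_Dy$ and $a(Z)=(\operatorname{av}_D\alpha^2)^{1/2}$. We claim that
$$m^\kappa s^2\lesssim a^2+\operatorname{av}_De.\tag{4.4}$$
For $v=U,H$, Proposition 3.1 gives $\operatorname{av}_D|v-\bar v|\lesssim aH$. Interior estimates and Poincaré's inequality then give $[v]\lesssim aH+t\operatorname{av}_D|\nabla\bar v|$.

If $y\ge m/2$ on $D$, then (4.2) yields $ms\lesssim a+\operatorname{av}_Dt|\nabla Y|$, and (4.4) follows.

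Otherwise, since $t|\nabla y|\lesssim1$, each of the sets $\{y\ge7m/8\}$ and $\{y\le5m/8\}$ fills a fraction at least $cm^{n+1}$ of $D$. Poincaré's inequality for $y^{K/2}$ gives $m^\kappa\lesssim\operatorname{av}_De$. As $s$ is bounded, (4.4) holds in this case too.

**Step 5: integration.** For $0<\delta<r$, let
$$X=\sup_x r^{-n}\int_{B(x,r)\times(\delta,r)}e\,\frac{dZ}t.$$
This is finite because $e$ is bounded. Take a cutoff $\zeta$ equal to $1$ on $B(x,r)\times(\delta,r)$ and supported in $B(x,2r)\times(\delta/2,2r)$, with $\int|\nabla\zeta|\lesssim r^n$. Then
$$\int t\zeta\,\bar{\mathcal L}y^K=-\int t\langle\nabla y^K,\nabla\zeta\rangle+\int y^K\partial_t\zeta=O(r^n),\qquad\int t\zeta\operatorname{div}_xE_2=O(r^n).$$

By (4.4) and Fubini's theorem, $\int\zeta s^2y^{2K-2}\,dZ/t\lesssim r^n(1+X)$. Here the extra layers $t\approx\delta$ and $t\approx r$ contribute $O(r^n)$, since $e$ is bounded.

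Integrating (4.3) against $\zeta\,dZ/t$ and applying Cauchy–Schwarz gives $X\lesssim1+X^{1/2}$. Thus $e$ is Carleson, and by (4.4) so is $m^\kappa s^2$.

Finally, on $D(Z,1)$ we have $|U|\lesssim\operatorname{av}_D|U|\lesssim(m+a)H$. The average over $D(Z,1)$ of the function in the statement is therefore $O(m^\kappa s^2+a^2)$, which is Carleson. ∎

Let $\mathcal M$ be the grand maximal operator of [St, Ch. III]. Thus $\|f\|_{H^p}\approx\|\mathcal Mf\|_p$ and $\|f\|_{WH^p}\approx\|\mathcal Mf\|_{p,\infty}$ for $q\le p\le1$.

**Proposition 4.2.** *Let $f\in L^2$, $F=(f,Rf)$ and $0<\varepsilon<1$. Then, pointwise,*
$$\mathcal Mf\le\varepsilon MF+C_\varepsilon M_{1/2}F.$$

*Proof.* Assume $f\ne0$. Take $u$ and $H$ from Lemma 2.1, so that $U=P_tf$ and $|U|\le H$. In this proof, measure gradients with the symmetric part of $\mathbf A$. Put
$$\Omega=\{|U|>\varepsilon H\},\qquad\sigma=\nabla\log H,\qquad\psi(Z)=\int_\Omega\mathbb G(Z,Z')|\sigma(Z')|^2\,dZ'.$$

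We first check that $\psi\le C_\varepsilon$. The contribution of $D(Z,1)$ is bounded, by De Giorgi's estimate $\int_{|Z'-Z|<\rho}|\sigma|^2\lesssim\rho^{n-1}(\rho/t)^{c}$ for $\rho\le t/2$. Elsewhere,
$$\mathbb G(Z,Z')\lesssim tt'(t+|Z-Z'|)^{-n-1}.$$
Proposition 4.1, summed over dyadic annuli, bounds this contribution by $C\varepsilon^{-\kappa}$. As a bounded Green potential, $\psi$ lies in $W^{1,2}_{loc}$, and $-\mathcal L\psi=1_\Omega|\sigma|^2$.

Let $\eta=e^{-8\|\psi\|_\infty}$, $\Psi(z)=2-e^{-8z}$ and $W=H^{1+\eta}\Psi(\psi)$. The chain rule gives, weakly in $\Omega$,
$$\frac{\mathcal LW}{H^{1+\eta}}=\big(\eta(1+\eta)\Psi-\Psi'\big)|\sigma|^2+2(1+\eta)\Psi'\langle\sigma,\nabla\psi\rangle-8\Psi'|\nabla\psi|^2\le\big(4\eta-\tfrac12\Psi'\big)|\sigma|^2\le0.$$

For $\lambda,\tau>0$, we claim that
$$|U|\le\varepsilon H+\lambda^{-\eta}W+\lambda^{1/2}P_{t-\tau}\big(H(\cdot,\tau)^{1/2}\big)\qquad(t>\tau).$$
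This is trivial outside $\Omega$. In $\Omega\cap\{t>\tau\}$, the left side minus the right side is a subsolution. Replacing $W$ by $H^{1+\eta}$ gives a continuous majorant of it. That majorant is nonpositive on $\partial\Omega$, and also on $\{t=\tau\}$, because $H\le\lambda^{-\eta}H^{1+\eta}+\lambda^{1/2}H^{1/2}$. Moreover $U\to0$ at infinity in $\{t\ge\tau\}$. The maximum principle proves the claim.

Let $\tau\to0$, using $H(\cdot,\tau)\to|F|$ in $L^2$. At a given point $Z$, choose $\lambda=\varepsilon^{-1/\eta}H(Z)$. Young's inequality gives
$$|P_tf|\le4\varepsilon P_t|F|+C_\varepsilon\big(P_t|F|^{1/2}\big)^2.\tag{4.5}$$

Now let $\phi$ be supported in $B(x,t)$, with $|\phi|+t|\nabla\phi|\le t^{-n}$. By (2.1) and $P_t^*1=1$,
$$|\phi-P^*_{\varepsilon t}\phi|(z)\lesssim\varepsilon^{1/2}\,t\,(t+|z-x|)^{-n-1}.$$
Applying (4.5) at height $\varepsilon t$, we get
$$\Big|\int f\phi\Big|\le\int|\phi||P_{\varepsilon t}f|+C\varepsilon^{1/2}Mf(x)\le C\varepsilon^{1/2}MF(x)+C_\varepsilon M_{1/2}F(x).$$
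Each test function defining $\mathcal Mf(x)$ is a sum of such $\phi$ with uniformly summable coefficients. Renaming $\varepsilon$ completes the proof. ∎

## 5. Proof of Theorem 1

**(a)** Since $M$ is unbounded on $L^1$, we apply Proposition 4.2 to a truncation of $f$. Put
$$d(\lambda)=|\{\mathcal Mf>\lambda\}|,\qquad k(\mu)=\int_0^\infty\min(s^q,s^2)\,d(s\mu)\,\frac{ds}s.$$
The Calderón–Zygmund decomposition at height $\mu$ [St, III.2.1] gives $f=g+b$, with
$$|g|\lesssim\min(\mathcal Mf,\mu),\qquad\|b\|^q_{H^q}\lesssim\int_{\{\mathcal Mf>\mu\}}(\mathcal Mf)^q.$$
With $G=(g,Rg)$ and $B=(b,Rb)$, it follows that
$$\|G\|_2^2\lesssim\mu^2k(\mu),\qquad\|B\|_q^q+\|\mathcal Mb\|_q^q\lesssim\mu^qk(\mu).\tag{5.1}$$
In particular $|\{|F|>\mu\}|\lesssim k(\mu)$. This bounds the $L^p$ and $L^{p,\infty}$ quasi-norms of $F$ by those of $\mathcal Mf$, for $q<p\le1$.

For the converse, consider separately the cases $|G|\le\mu$ and $|G|>\mu$. This gives
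$$|G|\le\min(|F|,\mu)+E,\qquad E=\min(|B|,\mu)+|G|^2/\mu.$$
By (5.1), $\|E\|_1\lesssim\mu k(\mu)$. Proposition 4.2, applied to $g$, gives
$$\mathcal Mf\le\big(\mathcal Mb+2C_\varepsilon M_{1/2}B\big)+\varepsilon ME+\big((\mu M_{1/2}F)^{1/2}+2C_\varepsilon M_{1/2}F\big).$$
Take $\mu=\theta\lambda$ with $\theta>1$. Estimate the first group in $L^q$, and the second by the weak $(1,1)$ inequality. We obtain
$$d(\lambda)\le(C\varepsilon+C'_\varepsilon\theta^{q-1})\,\theta k(\theta\lambda)+d_0(\lambda),\qquad d_0(\lambda)=|\{M_{1/2}F>c_{\varepsilon,\theta}\lambda\}|.$$

Write this as $d\le Td+d_0$, where $T$ is a positive linear operator. Consider the norms $\int_0^\infty\lambda^{p-1}|d(\lambda)|\,d\lambda$ and $\sup_\lambda\lambda^p|d(\lambda)|$. For either one,
$$\|T\|\le(C\varepsilon+C'_\varepsilon\theta^{q-1})\,\theta^{1-p}\Big(\frac1{p-q}+\frac1{2-p}\Big).$$
Choose $\varepsilon$ small and then $\theta$ large, so that this is at most $\frac14\theta^{1-p}$ for $\frac{1+q}2\le p\le\frac32$. Then choose $p_0\in(\frac{1+q}2,1)$ with $\theta^{1-p_0}\le2$. Now $\|T\|\le\frac12$ for $p_0\le p\le\frac32$.

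Suppose $F\in L^{p,\infty}$ with $p_0\le p\le1$. Since $f\in L^2$, we have $f\in L^{3/2}$, so $\sup\lambda^{3/2}d(\lambda)<\infty$. Hence $T^id\to0$ pointwise, and iteration gives $d\le\sum_{i\ge0}T^id_0$. Since $M_{1/2}$ is bounded on $L^p$ and $L^{p,\infty}$, part (a) follows.

**(b)** We know that $R:H^1\to L^1$ is bounded. Conversely, let $f$ and $Rf$ be finite measures. Lemma 2.1 and Fubini's theorem give
$$\frac1\tau\int_\tau^{2\tau}\|RP_tf\|_1\,dt\lesssim\|F\|_{TV}.$$
Since $P_tf\in L^1\cap L^2$, part (a) gives $\|\mathcal MP_tf\|_1\lesssim\|F\|_{TV}$ along a sequence $t\to0$. By Fatou's lemma, $\|\mathcal Mf\|_1\lesssim\|F\|_{TV}$.

**(c)** By (b), the map $f\mapsto(f,Rf)$ embeds $H^1$ isomorphically in $L^1(\mathbb R^n;\mathbb R^{n+1})$. Extend the functional defined by $\varphi$ using Hahn–Banach. ∎

## 6. Proof of Theorem 2

Following [DZ2], we compare $f$ with a function $f_0$ that is formally $L^{1/2}(L+V)^{-1/2}f$. Let $U_t=P_t^Vf$ and $\nu_t=VU_t$. Recall that $0\le P_t^V\le P_t$.

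First let $0\le f\in L^1\cap L^2$. Then $P_tf-U_t\ge0$ and $-\mathcal L(P_tf-U_t)=\nu$. By the Riesz decomposition, $P_tf-U_t$ is the Green potential of $\nu$ plus a solution $h$, with $0\le h_t\le P_tf-U_t$. The maximum principle gives $h_{t+\tau}=P_th_\tau$, and $\|h_\tau\|_2\to0$ as $\tau\to0$. So $h=0$, and
$$U_t=P_tf-\frac12\int_0^\infty\!\!\int_{|t-s|}^{t+s}P_r\nu_s\,dr\,ds.$$
Integrating in $x$ gives $\int\min(t,s)\|\nu_s\|_1\,ds\le\|f\|_1$. Hence
$$\int_0^\infty s\|\nu_s\|_1\,ds\le\|f\|_1.\tag{6.1}$$
Both statements extend to all $f\in L^1$ by monotone convergence and linearity.

Put $f_0=f-\int_0^\infty\!\int_0^sP_r\nu_s\,dr\,ds$. Then $\|f_0\|_1\le2\|f\|_1$, and
$$U_t-P_tf_0=\int_0^\infty K_{t,s}\nu_s\,ds,\qquad K_{t,s}=\int_t^{t+s}P_r\,dr-\frac12\int_{|t-s|}^{t+s}P_r\,dr.$$
After integration in $t$, each of the two terms of $K_{t,s}$ gives $P_r$ the weight $\min(r,s)$, so they cancel. When we test against $\nabla\phi$, Fubini's theorem applies by (2.2) and (6.1). Thus $R_Vf$ exists as a distribution, and
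$$R_Vf=Rf_0.\tag{6.2}$$

Let $|K_{t,s}|$ be the operator whose kernel is the modulus of that of $K_{t,s}$. For $t\ge2s$, (2.1) gives $|K_{t,s}|\lesssim s^2t^{-1}P_t$, so $P_t|K_{t,s}|\lesssim sP_s$. For $t<2s$, we have $P_t|K_{t,s}|\le2\int_0^{5s}P_r\,dr$. By (6.1),
$$\mathcal E:=\sup_tP_t|U_t-P_tf_0|\quad\text{satisfies}\quad\|\mathcal E\|_1\lesssim\|f\|_1.$$

Suppose $R_Vf\in L^1$. By (6.2) and Theorem 1(b), $\|f_0\|_{H^1}\lesssim\|f\|_1+\|R_Vf\|_1$. Since $|U_{2t}|\le P_t|U_t|$, (2.1) gives
$$N_Vf\lesssim\mathcal E+\sup_tP_t|P_tf_0|.$$
For an atom $a$ on the unit ball, (2.1) gives $\sup_tP_t|P_ta|\lesssim(1+|x|)^{-n-\beta}$. Therefore $\|N_Vf\|_1\lesssim\|f\|_1+\|R_Vf\|_1$.

Conversely, suppose $N_Vf\in L^1$. Then $\|f\|_1\le\|N_Vf\|_1$, and Moser's estimate gives
$$\sup_{|x-y|<t/4}|P_tf_0(y)|\lesssim\sup_t\operatorname{av}_{B(x,t)}|P_tf_0|\lesssim N_Vf(x)+\mathcal E(x).$$
A change of aperture and the identity $H^1_L=H^1$ of [AR] give $\|f_0\|_{H^1}\lesssim\|N_Vf\|_1$. By (6.2), $\|R_Vf\|_1\lesssim\|N_Vf\|_1$. ∎

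## 7. Proof of Theorem 3

This section is independent of the preceding ones. Constants may depend on $p$ and on the constants in the hypotheses on $L$.

Say that an operator $T$ has *scale $\tau$* if, for every $\nu$,
$$\|1_ET1_{E'}\|_{2\to2}\le C_\nu(1+\operatorname{dist}(E,E')/\tau)^{-\nu}.$$
This property is stable under products and adjoints. The operators $(t^mL)^ie^{-t^mL}$ have scale $t$ [CCWY, Lemma 2.3]. Write $Q_t=t^mLe^{-t^mL}$.

Fix $a>n/p$, and put
$$N^*f(x)=\sup_{y,t}\,(1+|x-y|/t)^{-a}\big(\operatorname{av}_{B(y,t)}|e^{-t^mL}f|^2\big)^{1/2}.$$
The $L^2$ average of $e^{-t^mL}f$ over a ball of radius $t/2$ is at most $C\inf Nf$ over that ball. Hence $Nf\le N^*f\lesssim M_{n/a}(Nf)$. So $Nf$, $N^*f$ and the non-tangential version all have comparable quasi-norms in $L^p$ and in $L^{p,\infty}$.

### The maximal function controls the square function

It suffices to show that
$$|\{Sf>\lambda\}|\lesssim\int\min(1,N^*f/\lambda)^2.\tag{7.1}$$
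We split a reproducing formula along a tent, an idea of Calderón [Ca] also used in [SY]. A commutator estimate replaces the finite propagation speed used in [SY].

We may assume that the open set $\Omega=\{N^*f>\lambda\}$ has finite measure. Let $d=\operatorname{dist}(\cdot,\Omega^c)$. Then
$$\int_{\Omega^c}(Sf)^2\lesssim\iint_{d(y)<t}|Q_tf(y)|^2\frac{dy\,dt}t.$$
We estimate the right side by duality. Let $G_t$ be supported in $\{d<t\}$, and suppose that $\mathcal G=(\int|G_t|^2dt/t)^{1/2}$ has $L^2$ norm $1$. Put $h=\int Q_t^*G_t\,dt/t$, so that $\|h\|_2\lesssim1$. Since $|f|\le N^*f$ almost everywhere, (7.1) will follow from
$$|\langle f,h\rangle|\lesssim\|f\|_{L^2(\Omega^c)}+\lambda|\Omega|^{1/2}.\tag{7.2}$$

Choose an integer $J$ with $\nu:=mJ-1>\max(a,n/2)$. Put
$$T_j=e^{-2^{jm}L},\qquad u_j=T_jf,\qquad\Phi_j=1-(1-T_j^2)^J,\qquad\chi_j=1_{\{d>2^j\}}.$$
Since $T_{j+1}=T_j^{2^m}$, we can write $\Phi_j-\Phi_{j+1}=A_jT_j$, where $A_j$ is a polynomial in $T_j$ divisible by $T_j(1-T_j)^J$. Therefore
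$$f=\sum_{j\in\mathbb Z}A_ju_j=\sum_j\Big((1-\chi_j)(\Phi_j-\Phi_{j+1})f+[\chi_j,A_j]u_j+A_j\chi_ju_j\Big).\tag{7.3}$$
Below, $W$ runs over the Whitney cubes of $\Omega$, with side lengths $\ell_W$. By the definition of $\Omega$,
$$\big(\operatorname{av}_{B(y,t)}|e^{-t^mL}f|^2\big)^{1/2}\le\lambda(1+d(y)/t)^a.\tag{7.4}$$

*The first terms* of (7.3) telescope to
$$1_{\Omega^c}f+\sum_j1_{\{2^{j-1}<d\le2^j\}}\Phi_jf.$$
By (7.4), $\|\Phi_jf\|_{L^2(W)}\lesssim\lambda|W|^{1/2}$ when $\ell_W\approx2^j$. So these terms satisfy (7.2).

*For the commutators*, tile $\mathbb R^n$ by cubes of side $2^j$. For two tiles $I$ and $I'$, the block $1_{I'}[\chi_j,A_j]1_I$ vanishes unless $\chi_j$ is nonconstant on $I\cup I'$. In that case $d=2^j$ somewhere in the convex hull of $I\cup I'$. So there is a Whitney cube $W$ with $\ell_W\approx2^j$ within distance $\operatorname{dist}(I,I')+C2^j$ of both tiles.

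Since $A_j$ has scale $2^j$, the norm of the block decays rapidly in both $\operatorname{dist}(I,W)/2^j$ and $\operatorname{dist}(I',W)/2^j$. Sum first over $I$ and $I'$, using (7.4). This gives
$$\sum_j|\langle[\chi_j,A_j]u_j,h\rangle|\lesssim\lambda\sum_W|W|\inf_WM_2h\le\lambda\int_\Omega M_2h\lesssim\lambda|\Omega|^{1/2}.$$
The last step is Kolmogorov's inequality, as $M_2$ has weak type $(2,2)$.

*For the last terms*, use $1-T_j=\int_0^{2^{jm}}Le^{-sL}\,ds$. It shows that $Q_tA_j$ is an operator of scale $\tau=\max(t,2^j)$ multiplied by
$$w_j(t)=\min\{(t/2^j)^m,(2^j/t)^{mJ}\}.$$
Moreover, the support of $G_t$ lies at distance $\gtrsim\ell_W$ from $W$ unless $t\gtrsim\ell_W$. Hence
$$\|A_j^*Q_t^*G_t\|_{L^2(W)}\lesssim w_j(t)\sum_{i\ge1}\Big(\frac\tau{2^i\ell_W}\Big)^\nu\|G_t\|_{L^2(2^iW)}.$$
Since $\int w_j^2\tau^{2\nu}\,dt/t\lesssim2^{2j\nu}$, Cauchy–Schwarz gives
$$\|A_j^*h\|_{L^2(W)}\lesssim(2^j/\ell_W)^\nu\,|W|^{1/2}\inf_WM_2\mathcal G.$$
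On $W$, the function $\chi_j$ vanishes unless $2^j\lesssim\ell_W$. For such $j$, (7.4) gives $\|u_j\|_{L^2(W)}\lesssim\lambda(\ell_W/2^j)^a|W|^{1/2}$. As $\nu>a$,
$$\sum_j|\langle\chi_ju_j,A_j^*h\rangle|\lesssim\lambda\int_\Omega M_2\mathcal G\lesssim\lambda|\Omega|^{1/2}.$$
This proves (7.2).

### The square function controls the maximal function

This direction is a standard tent space argument. Fix $0<q<\min(p,1)$ and an integer $J$ with $mJq>2n$. Let
$$\Pi G=c\int_0^\infty(t^mL)^Je^{-t^mL}G_t\,\frac{dt}t,$$
with $c$ chosen so that $\Pi(Q_tf)=f$. The map $\Pi:T^2\to L^2$ is bounded, and $Ng\lesssim M_2g$ for all $g\in L^2$.

Let $G$ be a tent atom over the unit ball, and let $g=\Pi G$. Then $\|g\|_{L^2(|y|>\rho)}$ decays rapidly in $\rho$, and $\|e^{-s^mL}g\|_2\lesssim s^{-mJ}$. For $\rho\le|x|\le2\rho$ with $\rho$ large, split the supremum defining $Ng(x)$ at $s=\rho^{1/2}$:
$$Ng(x)\lesssim M_2(g1_{\{|y|>\rho/4\}})(x)+\rho^{-mJ/2}.$$
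Kolmogorov's inequality gives $\|Ng\|_q\lesssim1$. By scaling and the atomic decomposition of tent spaces [CMS], $\|N\Pi G\|_q\lesssim\|G\|_{T^q}$ for $G\in T^q\cap T^2$.

Now let $O=\{Sf>\lambda\}$. Write $Q_tf=G'+G''$, where $G'$ is the restriction to the tent over $O^*=\{M1_O>1/2\}$, with $M$ uncentered. Then
$$\|G'\|_{T^q}^q\le\int_{O^*}(Sf)^q\lesssim\int_O(Sf)^q,\qquad\|G''\|^2_{T^2}\lesssim\int_{O^c}(Sf)^2.$$
Consequently,
$$|\{Nf>\lambda\}|\lesssim\int\min\{(Sf/\lambda)^q,(Sf/\lambda)^2\}.$$
Since $q<p<2$, this gives both remaining inequalities. ∎
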